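\documentclass[11pt,oneside]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\NN{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Probe complexity of codes stored with small redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider data structures that store $n$ bits in $n+r$ bits of memory and report any requested symbol of an error-correcting encoding of the data. For $r\leqslant n/64$, we determine up to absolute constants the least number of probes that this can take, as a function of the redundancy, the word size and the distance of the code. The lower bound holds for nonlinear, adaptive and randomized structures. It shows that evaluating a polynomial over a large field $\F_q$ takes $\gg\min(n,(n/r)\log(n/r)\log q)$ bit probes, which exceeds the bounds of Gál--Miltersen and of cell sampling. We also deduce that the quadratic residue matrix of order $p$ requires $\gg p\log^2p$ wires in circuits of depth two with arbitrary gates. The main tool is a comparison of two estimates for a randomly corrupted memory: it does not determine the data, but it still gives an unbiased estimate of moderate size for the answer to every fast query.
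\end{abstract}

\maketitle

\section{Introduction}

This paper takes up a question studied by Gál and Miltersen~\cite{GM} and by Viola~\cite{Viola}: how quickly can one read off a symbol of a codeword, if the memory is barely larger than the message? Evaluation of a polynomial with preprocessed coefficients is the standard example. Such problems have long served as a test for lower bound methods, and the trade-offs known for them are of the same strength as the classical bounds for matrix rigidity. We find the exact order of the trade-off for codes. For single-bit probes, it lies a logarithmic factor beyond the reach of the existing general methods.

\subsection{Succinct data structures}
\label{model-sec}
A \emph{problem} with $n$ data bits and a set $X$ of $m$ queries is a map
\[ F:\{0,1\}^n\to\{\pm1\}^X,\qquad z\mapsto (F_x(z))_{x\in X}. \]
We write $\langle u,v\rangle=\E_{x\in X}u_xv_x$. For $\lambda>0$, we call $F$ \emph{$\lambda$-separated} if
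\begin{equation}
\label{separated}
\langle F(z),F(z')\rangle\leqslant e^{-\lambda}\qquad (z\neq z').
\end{equation}
Equivalently, $F$ is a binary code, not necessarily linear, of relative distance at least $\frac12(1-e^{-\lambda})$.

We work in the cell probe model of Yao~\cite{Yao}, and we additionally allow some bits to be read at no cost. A \emph{structure} with word size $w$ and redundancy $r$ has $s\geqslant n/w$ cells and $a\geqslant0$ free bits, where
\begin{equation}
\label{space}
sw+a\leqslant n+r.
\end{equation}
It stores the data $z$ by means of two arbitrary maps
\[ y:\{0,1\}^n\to\Sigma^s,\qquad h:\{0,1\}^n\to\{0,1\}^a,\qquad \Sigma=\{0,1\}^w, \]
and it answers the query $x$ by $f_x(h(z),y(z))$. It makes \emph{$t$ probes} if every function $f_x(h,\cdot):\Sigma^s\to[-1,1]$ is computed by a decision tree of depth at most $t$ that reads one cell at a time. Its \emph{advantage} is the average
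\begin{equation}
\label{advantage}
\gamma=\E_{z}\E_{x}\,F_x(z)f_x\big(h(z),y(z)\big).
\end{equation}
A structure that never errs has $\gamma=1$. A randomized structure that is right with probability $\frac12(1+\gamma)$ yields one of advantage at least $\gamma$, upon fixing its random choices.

The usual model is the case $a=0$. There the condition $s\geqslant n/w$ is harmless for $r\geqslant w$, since unused cells may be added. The \emph{bit probe model} is the case $w=1$, and a bit probe structure is \emph{systematic} if $y(z)=z$.

In the bit probe model, Gál--Miltersen~\cite{GM} prove that $t(r+1)\gg n$ for every code of constant relative distance. Viola~\cite{Viola} constructs asymptotically good codes that can be stored with $t\leqslant(n/r)(\log n)^{\mathrm O(1)}$. The method of cell sampling~\cite{Siegel,PTW,Larsen} can take advantage of a large set of queries, but it stops at trade-offs of the form
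\begin{equation}
\label{barrier}
tr\gg n\log m.
\end{equation}
The bounds of Chakraborty--Kamma--Larsen~\cite{CKL} for systematic structures also have this form. Natarajan Ramamoorthy and Rashtchian~\cite{NR} show that any improvement of \eqref{barrier} for an explicit linear problem, even against systematic linear structures, would improve the rigid sets of Alon--Panigrahy--Yekhanin~\cite{APY}.

\subsection{Main result}
We consider positive integers $n,r,w$ and a real $\lambda$ in the range
\begin{equation}
\label{range}
w\leqslant r\leqslant \frac n{64},\qquad 0<\lambda\leqslant\frac{n}{64w}.
\end{equation}
A problem that is separated with a larger $\lambda$ is also separated with $\lambda=n/(64w)$, where our bound is already of order $n/w$. Define
\begin{equation}
\label{T-def}
\ell=w+\log_2\frac nr,\qquad k=\frac r\ell,\qquad T=\frac nw\cdot\frac{\lambda}{1+\lambda+k}.
\end{equation}
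For $\lambda\gg1$, this reads
\[ T\asymp\min\bigg(\frac nw,\ \frac nr\Big(1+\frac{\log(n/r)}w\Big)\lambda\bigg). \]

\begin{theorem}
\label{main}
Assume \eqref{range}, and let $F$ be a $\lambda$-separated problem with $n$ data bits. Every structure for $F$ with word size $w$, redundancy $r$ and advantage at least $e^{-\lambda/8}$ makes $t\geqslant T/640$ probes.
\end{theorem}

The bound is attained throughout the range \eqref{range}.

\begin{theorem}
\label{sharp}
Assume \eqref{range}, and let $\epsilon=e^{-\lambda}$. There is a $\lambda$-separated linear code with $n$ data bits and length $m\ll n\epsilon^{-2}(1-\epsilon)^{-2}$ that has a structure with word size $w$, redundancy $r$ and $t\ll 1+T$ probes. This structure never errs, is linear and non-adaptive, and uses no free bits.
\end{theorem}

In particular, the optimal number of bit probes for an asymptotically good code is
\[ t\asymp\min\Big(n,\ \frac nr\log\frac nr\Big), \]
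which closes the gap between \cite{GM} and \cite{Viola}. The code in Theorem~\ref{sharp} is chosen at random and depends on $r$. Theorem~\ref{main}, on the other hand, applies to every separated code, and so to explicit problems such as the following.

\begin{corollary}
\label{poly}
Let $d\geqslant23$, let $q\geqslant d^2$ be a power of $2$, and let $n=d\log_2q$. Suppose that polynomials $P\in\F_q[U]$ of degree less than $d$ are stored in $n+r$ bits, where $1\leqslant r\leqslant n/64$. If an algorithm making $t$ bit probes returns $P(u)$ with probability at least $q^{-1/16}$, for uniformly random $P$ and $u\in\F_q$, then
\[ t\gg\min\Big(n,\ \frac nr\cdot\log\frac nr\cdot\log q\Big). \]
\end{corollary}

For example, let $q$ be polynomial in $d$. With redundancy up to $\log^2n$, some query must read a constant proportion of the memory. For $\log^2n\leqslant r\leqslant n^{0.99}$, we get $tr\gg n\log^2n$, whereas \eqref{barrier} gives $n\log n$. To our knowledge, this is the first improvement of \eqref{barrier} by an unbounded factor, for an explicit problem with one-bit answers, that holds for all bit probe structures. (The proof of Corollary~\ref{poly} passes through such a problem, with $m=q^2$.)

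In Section~\ref{core-sec}, we derive Theorem~\ref{main} and Corollary~\ref{poly} from two estimates, which are proved in Section~\ref{noise-sec}. Theorem~\ref{sharp} is proved in \S\ref{sharp-sec}.

\begin{remark}
\label{linear-remark}
The closest earlier results concern \emph{linear} structures, whose cells hold linear forms in the data and whose queries return linear combinations of a fixed set of cells. For these, Dvir--Golovnev--Weinstein~\cite[\S6.3]{DGW} obtain $t\gg(n/r)\log(n/r)$ for good codes.

For structures that are both linear and systematic, the question is equivalent to matrix rigidity~\cite{NR}, where a further logarithm was gained very recently. Alman~\cite{Alman} proves constant-fraction rigidity over $\F_3$ at rank of order $\log^2n$. The preprint~\cite{CharRigid} gains a logarithmic factor over every fixed finite field, for ranks up to $n^{\alpha}$ with $\alpha<\frac12$. Thus \eqref{barrier} has already been exceeded in that restricted model. These results do not constrain structures that are nonlinear, adaptive or non-systematic, and we do not use them.
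\end{remark}

\begin{remark}
The gain over cell sampling is the factor $1+w^{-1}\log(n/r)$. It is unbounded precisely when $w=\mathrm o(\log(n/r))$. In particular, we obtain no superlogarithmic bound when $r$ is comparable to $n$. Theorem~\ref{sharp} shows that such a bound would have to use more than the distance of the code.
\end{remark}

\subsection{Corrupted memory}
Cell sampling erases a random set of cells and argues that many queries can still be answered. Erasing $K$ cells removes at most $Kw$ bits of information, so one needs $K>r/w$ before the data is certain to be lost.

We instead \emph{overwrite} about $K$ cells, without recording which ones. This removes about $K(w+\log_2(s/K))$ bits, so that $K\asymp k$ already suffices, with $k$ as in \eqref{T-def}. The precise statement, Proposition~\ref{collision}, is an instance of the strong converse to the channel coding theorem, due to Wolfowitz~\cite{Wolfowitz}.

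The price is that a query can no longer tell whether it has read a damaged cell. In the range of interest, nearly all queries do read one, and their wrong answers could cancel the few right ones. A related difficulty for one-bit answers is treated by Larsen--Weinstein--Yu~\cite{LWY}. We overcome it by inverting the noise, as in Warner's method of randomized response~\cite{Warner}. The inverse of the noise operator is very large on general functions. On a decision tree of depth $t$, however, it costs only $\exp(\mathrm O(Kt/s))$. The second moment argument behind the Johnson bound then limits what can be predicted about a separated code.

\subsection{Circuits of depth two}
A circuit of depth two with arbitrary gates has inputs, middle gates and outputs. Wires run from inputs to middle gates, and from either of these to outputs. Each middle gate and each output may compute any Boolean function of the wires entering it.

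For an odd prime $p$, let $A_p$ be the matrix over $\F_2$, indexed by $\F_p\times\F_p$, whose $(x,u)$ entry is $1$ exactly when $x+u$ is a quadratic non-residue.

\begin{theorem}
\label{circuit}
Every circuit of depth two with arbitrary gates that computes $z\mapsto A_pz$ has at least $(\frac1{160}-\mathrm o(1))\,p\log^2p$ wires, as $p\to\infty$.
\end{theorem}

The best previous bound that we know for an explicit linear operator over $\F_2$ in this model is $\gg n(\log n/\log\log n)^2$, due to Gál--Hansen--Koucký--Pudlák--Viola~\cite{GHKPV}. Theorem~\ref{circuit} also exceeds the size $n\log^2n/\log\log n$ of the smallest superconcentrators of depth two~\cite{RT}.

Both the linearity of the operator and the generality of the gates matter in this comparison. For nonlinear operators, Cherukhin~\cite{Cherukhin} proves a bound of order $n^{3/2}$. For linear gates, a bound of order $n\log^2n$ can be deduced from \cite{CharRigid} by the argument of Pudlák~\cite{Pudlak}, and recent polynomial bounds are discussed in~\cite{Ye}. Ko~\cite{Ko} treats random linear operators with arbitrary gates.

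\subsection*{Notation:}
Logarithms without a subscript are natural. The symbols $\ll$, $\gg$, $\asymp$ and $\mathrm O(\cdot)$ involve absolute constants, except that in statements about good codes these may depend on the relative distance. Averages such as $\E_x$ are taken with respect to the uniform distribution. For $y,y'\in\Sigma^s$, we let $\dist(y,y')$ be the number of cells in which they differ. When linear algebra is needed, we identify $\Sigma$ with $\F_2^w$.

\section{Preliminaries}

\subsection{Probabilistic estimates}
We use two standard tail bounds. If $B$ is binomial with mean $K$, then Chernoff's inequality gives
\begin{equation}
\label{chernoff}
\PP(B\leqslant K/2)\leqslant e^{-K/8}.
\end{equation}
If $S$ is the average of $m$ independent random variables with values in $\{\pm1\}$, then Hoeffding's inequality gives
\begin{equation}
\label{hoeffding}
\PP(S-\E S\geqslant\delta)\leqslant e^{-m\delta^2/2}\qquad(\delta>0).
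\end{equation}

\subsection{Character sums}
The next two lemmas supply the separation of our explicit problems. Both are familiar from the constructions of small-bias spaces in~\cite{AGHP}.

\begin{lemma}
\label{rs-lemma}
Let $q$ be a power of $2$, and let $\Tr:\F_q\to\F_2$ be the trace. For $P\in\F_q[U]$ of degree less than $d$, put
\[ F_{(u,v)}(P)=(-1)^{\Tr(vP(u))}\qquad(u,v\in\F_q). \]
Then $\langle F(P),F(P')\rangle\leqslant d/q$ whenever $P\neq P'$.
\end{lemma}

\begin{proof}
By orthogonality in $v$, the inner product is the proportion of $u$ with $P(u)=P'(u)$.
\end{proof}

\begin{lemma}
\label{weil-lemma}
For $z\in\F_2^{p}$ and $x\in\F_p$, put $F_x(z)=(-1)^{(A_pz)_x}$. Then
\[ |\langle F(z),F(z')\rangle|\leqslant\frac{2\dist(z,z')}{\sqrt p}\qquad(z\neq z'). \]
\end{lemma}

\begin{proof}
Let $D\subseteq\F_p$ be the set of the $j\geqslant1$ positions in which $z$ and $z'$ differ, and let $G(x)=\prod_{u\in D}(x+u)$. Except at the $j$ roots of $G$, the product $F_x(z)F_x(z')$ equals the Legendre symbol of $G(x)$. Weil's bound~\cite[Theorem 11.23]{IK} states that, for a squarefree polynomial of degree $j\geqslant1$, the sum of these symbols over $\F_p$ is at most $(j-1)\sqrt p$ in absolute value. The inner product is therefore at most $((j-1)\sqrt p+j)/p$ in absolute value.
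\end{proof}

\subsection{Tails of decreasing sequences}
The following is a form of an inequality that Pudlák~\cite{Pudlak} used for circuits of depth two.

\begin{lemma}
\label{tail-lemma}
Let $d_1\geqslant d_2\geqslant\dots\geqslant0$ be eventually zero, and let $R(r)=\sum_{v>r}d_v^2$. Then
\[ \sum_{r\geqslant1}\sqrt{R(r)/r}\leqslant2\sum_{v\geqslant1}d_v. \]
\end{lemma}

\begin{proof}
Write $d_v=\sum_{j\geqslant v}(d_j-d_{j+1})$. The triangle inequality in $\ell^2$ gives
\[ \sqrt{R(r)}\leqslant\sum_{j>r}(d_j-d_{j+1})\sqrt j. \]
Since $\sum_{r<j}r^{-1/2}\leqslant2\sqrt j$, the sum in question is at most $2\sum_jj(d_j-d_{j+1})=2\sum_vd_v$.
\end{proof}

\section{Reduction to two estimates}
\label{core-sec}
In this section, we introduce the random experiment on which the paper rests, state two estimates for it, and deduce Theorem~\ref{main} and Corollary~\ref{poly}.

\subsection{The experiment}
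\label{experiment-sec}
Fix any problem $F$, and a structure for it as in \S\ref{model-sec} with $t$ probes and advantage $\gamma$. Let $0<\theta\leqslant\frac14$.

Choose $Z\in\{0,1\}^n$ uniformly. Form $\tilde Y\in\Sigma^s$ from $y(Z)$ by treating the cells independently: a cell is kept with probability $1-\theta$, and is otherwise replaced by a uniformly random \emph{different} element of $\Sigma$. The free bits are left alone, and the corrupted memory is
\[ W=\big(h(Z),\tilde Y\big). \]
Finally, draw $Z'$ from the conditional law of $Z$ given $W$, independently of $Z$ once $W$ is given. Then $(Z',W)$ has the same law as $(Z,W)$.

The first estimate says that fast queries force the answers for $Z$ and $Z'$ to be correlated. The second says that small redundancy forces $Z$ and $Z'$ to differ.

\begin{proposition}
\label{correlation}
We have
\[ \E\langle F(Z),F(Z')\rangle\geqslant\gamma^2e^{-10\theta t}. \]
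\end{proposition}

\begin{proposition}
\label{collision}
With $K=\theta s$, we have
\[ \PP(Z=Z')\leqslant e^{-K/8}+2^r\big(2^{1-w}\theta\big)^{K/2}. \]
\end{proposition}

\subsection{Proof of Theorem~\ref{main}}
Put $\epsilon=e^{-\lambda}$, and choose
\[ K=\max(16k,\ 4\lambda+12),\qquad\theta=K/s. \]
By \eqref{range} and the inequality $\ell\geqslant w$, each of $1$, $\lambda$ and $k$ is at most $n/(64w)$. Hence $K\leqslant n/(4w)\leqslant s/4$, so that $\theta$ is admissible.

We first bound $\PP(Z=Z')$. The second term in Proposition~\ref{collision} equals $2^{r-\phi(K)/2}$, where
\[ \phi(\xi)=\xi\log_2\big(2^{w-1}s/\xi\big). \]
On the interval $(0,s/4]$, the function $\phi$ is increasing and satisfies $\phi(\xi)\geqslant2\xi$. Moreover, $s/k\geqslant n\ell/(wr)\geqslant n/r$ and $\ell\geqslant7$, so that
\[ \phi(K)\geqslant\phi(16k)\geqslant16k(\ell-5)\geqslant4k\ell=4r. \]
Therefore $r-\phi(K)/2\leqslant-\phi(K)/4\leqslant-K/2$. It follows that
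\begin{equation}
\label{collision-small}
\PP(Z=Z')\leqslant2e^{-K/8}\leqslant2e^{-3/2}\sqrt\epsilon\leqslant\tfrac12\sqrt\epsilon.
\end{equation}

Next, \eqref{separated} and \eqref{collision-small} give
\[ \E\langle F(Z),F(Z')\rangle\leqslant\epsilon+(1-\epsilon)\PP(Z=Z')\leqslant\epsilon+(1-\sqrt\epsilon)\sqrt\epsilon=\sqrt\epsilon, \]
where we used $1-\epsilon\leqslant2(1-\sqrt\epsilon)$. Since $\gamma\geqslant e^{-\lambda/8}$, comparison with Proposition~\ref{correlation} shows that $e^{-\lambda/4-10\theta t}\leqslant e^{-\lambda/2}$. Finally, $K\leqslant16(1+\lambda+k)$, and so
\[ t\geqslant\frac{\lambda}{40\theta}=\frac{\lambda s}{40K}\geqslant\frac T{640}. \]
This proves Theorem~\ref{main}.\qed

\subsection{Proof of Corollary~\ref{poly}}
Take $w=1$ and $\lambda=\frac12\log q$. As $d\geqslant23$, we have $1\leqslant\lambda\leqslant n/64$. As $d\leqslant\sqrt q$, the problem in Lemma~\ref{rs-lemma} is $\lambda$-separated.

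To answer its query $(u,v)$, run the given algorithm at $u$, obtain some $b\in\F_q$, and return $(-1)^{\Tr(vb)}$. Averaged over $v$, the product of this answer with the true one is $1$ if $b=P(u)$ and $0$ otherwise. The advantage is therefore at least $q^{-1/16}=e^{-\lambda/8}$. Theorem~\ref{main} gives
\[ t\geqslant\frac n{640}\cdot\frac{\lambda}{1+\lambda+r/\ell}\geqslant\frac n{1920}\min\Big(1,\frac{\lambda\ell}r\Big), \]
with $\ell=1+\log_2(n/r)$, as required.\qed

\section{Estimates for corrupted memory}
\label{noise-sec}
This section contains the proofs of Propositions~\ref{correlation} and~\ref{collision}. The first uses only the number of probes, and the second uses only the size of the memory. We write $Q=|\Sigma|=2^w$.

\subsection{Inverting the noise}
The corruption of a single cell has transition matrix
\[ N=(1-\eta)I+\eta J,\qquad\eta=\frac{\theta Q}{Q-1}\leqslant2\theta\leqslant\frac12, \]
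where $J$ is the $Q\times Q$ matrix with all entries $1/Q$. Since $J^2=J$, its inverse is
\[ N^{-1}=(1-\eta)^{-1}(I-\eta J). \]
This inverse fixes constant vectors. For every $b\in\Sigma$, it satisfies
\begin{equation}
\label{row-sum}
\sum_{c\in\Sigma}|N^{-1}(b,c)|\leqslant\frac{1+\eta}{1-\eta}\leqslant3^{2\eta}\leqslant e^{5\theta}.
\end{equation}
The middle inequality holds because $\log\frac{1+\eta}{1-\eta}$ is convex on $[0,\frac12]$.

Let $\NN=N^{\otimes s}$ act on functions on $\Sigma^s$. Thus $(\NN g)(y)$ is the expected value of $g$ at a corrupted copy of $y$.

\begin{lemma}
\label{inverse-lemma}
If $f:\Sigma^s\to[-1,1]$ is computed by a decision tree of depth at most $t$, then
\[ \|\NN^{-1}f\|_\infty\leqslant e^{5\theta t}. \]
\end{lemma}

\begin{proof}
We use induction on $t$. A tree consisting of a single leaf computes a constant, which $\NN^{-1}$ fixes.

Otherwise, suppose that the root reads cell $i$. Let $f_c$ be the function obtained from $f$ by setting this cell equal to $c$. Then $f_c$ does not depend on $y_i$ and has a tree of depth at most $t-1$, and
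\[ f(y)=\sum_{c\in\Sigma}\mathbf 1_{y_i=c}\,f_c(y). \]
In each summand, the two factors depend on disjoint sets of cells. Since $\NN^{-1}=(N^{-1})^{\otimes s}$ and $N^{-1}$ fixes constants, we obtain
\[ (\NN^{-1}f)(y)=\sum_{c\in\Sigma}N^{-1}(y_i,c)\,(\NN^{-1}f_c)(y). \]
The claim follows from \eqref{row-sum} and the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{correlation}]
For each query $x$ and each value $h$ of the free bits, let $g_x(h,\cdot)=\NN^{-1}f_x(h,\cdot)$. Lemma~\ref{inverse-lemma} gives $|g_x|\leqslant e^{5\theta t}$. By construction,
\[ \E\big(g_x(W)\mid Z\big)=f_x\big(h(Z),y(Z)\big). \]
Inserting this into \eqref{advantage} and then conditioning on $W$, we find that
\[ \gamma=\E_x\E\big[F_x(Z)g_x(W)\big]=\E_x\E\big[g_x(W)\,\E(F_x(Z)\mid W)\big]. \]
By the Cauchy--Schwarz inequality,
\[ \gamma^2\leqslant e^{10\theta t}\,\E_x\E\big[\E(F_x(Z)\mid W)^2\big]. \]
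Given $W$, the variables $Z$ and $Z'$ are independent and identically distributed. The last average is therefore $\E\langle F(Z),F(Z')\rangle$.
\end{proof}

\subsection{Loss of the data}

\begin{proof}[Proof of Proposition~\ref{collision}]
Let $\omega=(h,\tilde y)$ run over the values that $W$ takes with positive probability. By \eqref{space}, there are at most $2^{n+r}$ of them. We have
\begin{equation}
\label{collision-sum}
\PP(Z=Z')=\sum_\omega\sum_z\PP(Z=z,\,W=\omega)\,\PP(Z=z\mid W=\omega).
\end{equation}
We split this sum according to the size of $j=\dist(y(z),\tilde y)$.

For the terms with $j\leqslant K/2$, we bound the conditional probability by $1$. The number of corrupted cells is binomial with mean $K$, so these terms contribute at most $e^{-K/8}$ by \eqref{chernoff}.

For the terms with $j>K/2$, we have
\[ \PP(Z=z,\,W=\omega)\leqslant2^{-n}\Big(\frac\theta{Q-1}\Big)^j\leqslant2^{-n}\Big(\frac{2\theta}Q\Big)^{K/2}. \]
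For each $\omega$, the conditional probabilities in \eqref{collision-sum} add up to $1$. These terms therefore contribute at most $2^{n+r}\cdot2^{-n}(2\theta/Q)^{K/2}$.
\end{proof}

\section{Sharpness and circuit lower bounds}
We now prove the two remaining theorems. In \S\ref{sharp-sec}, we construct the codes of Theorem~\ref{sharp}. In \S\ref{residue-sec}, we apply the estimates of Section~\ref{noise-sec} to the matrix $A_p$, and in \S\ref{circuit-sec} we deduce Theorem~\ref{circuit}.

\subsection{Proof of Theorem~\ref{sharp}}
\label{sharp-sec}
We store $z\in\F_2^n$, padded with zeros, in $s_0=\lceil n/w\rceil\leqslant2n/w$ cells. Random probes into these cells distinguish two messages that differ in many cells. To distinguish the other pairs, we also store a syndrome. Put
\[ j=\lfloor k/32\rfloor,\qquad s_1=\lfloor r/w\rfloor-1. \]
The \emph{weight} of a vector will mean its number of nonzero cells.

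\begin{lemma}
\label{syndrome-lemma}
If $j\geqslant1$, there is a linear map $H:\F_2^n\to\Sigma^{s_1}$ such that $Hv$ has weight greater than $s_1/8$ for every nonzero $v$ of weight at most $j$.
\end{lemma}

\begin{proof}
Here $r/w\geqslant k\geqslant32$, and so $ws_1\geqslant r/2$. The number of vectors in $\Sigma^{s_1}$ of weight at most $s_1/8$ is at most
\[ \binom{s_1}{\lfloor s_1/8\rfloor}2^{ws_1/8}\leqslant2^{0.55s_1+ws_1/8}\leqslant2^{3ws_1/4}. \]
Choose $H$ uniformly at random. For a fixed $v\neq0$, the vector $Hv$ is uniform. It thus has weight at most $s_1/8$ with probability at most $2^{-ws_1/4}\leqslant2^{-r/8}$.

Next, $s_0/k\leqslant2\ell n/r$ and $\ell\geqslant7$. The number of $v$ of weight at most $j$ is therefore at most
\[ \Big(\frac{e2^ws_0}j\Big)^j\leqslant\Big(\frac{32e2^ws_0}k\Big)^{k/32}\leqslant\big(64e\ell\,2^\ell\big)^{k/32}\leqslant2^{3k\ell/32}<2^{r/8}. \]
A union bound completes the proof.
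\end{proof}

If $j\geqslant1$, we store $Hz$ after $z$. The total space is $(s_0+s_1)w\leqslant n+r$. Put
\[ t_0=\Big\lceil\frac{2\lambda s_0}{j+1}\Big\rceil,\qquad t_1=\lceil16\lambda\rceil. \]
If $j=0$, we omit the syndrome and take $t_1=0$ instead.

Define a random linear form $L$ on $\F_2^n$ as follows. Choose $t_0$ cells of $z$ and $t_1$ cells of $Hz$, uniformly and independently, with repetition allowed. Take the scalar product of each chosen cell with an independent uniform vector in $\F_2^w$, and add the results. Since $j+1\geqslant(1+k)/64$, the number of cells needed to evaluate $L(z)$ is at most
\[ \min(s_0,t_0)+t_1\ll1+\lambda+\frac nw\min\Big(1,\frac\lambda{1+k}\Big)\ll1+T. \]
In the last step we used $\lambda\ll T$, which follows from $1+\lambda+k\leqslant3n/(64w)$.

For $v\neq0$, let $\pi_0$ and $\pi_1$ be the proportions of zero cells in $v$ and $Hv$. A nonzero cell contributes a uniformly random bit to $L(v)$, so that
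\[ \E(-1)^{L(v)}=\pi_0^{t_0}\pi_1^{t_1}, \]
with the second factor absent if $j=0$. If $v$ has weight at least $j+1$, then $\pi_0^{t_0}\leqslant e^{-(j+1)t_0/s_0}\leqslant\epsilon^2$. Otherwise, $j\geqslant1$, and Lemma~\ref{syndrome-lemma} gives $\pi_1^{t_1}\leqslant e^{-t_1/8}\leqslant\epsilon^2$.

Finally, take independent copies $L_1,\dots,L_m$ of $L$, where $m=\lceil2n(\epsilon-\epsilon^2)^{-2}\rceil$. For each $v\neq0$, the average of the numbers $(-1)^{L_x(v)}$ exceeds $\epsilon$ with probability at most $e^{-n}$, by \eqref{hoeffding}. As $2^ne^{-n}<1$, the forms can be chosen so that this happens for no $v\neq0$. The code $F_x(z)=(-1)^{L_x(z)}$ then has all the required properties.\qed

\subsection{Quadratic residues}
\label{residue-sec}
The problem attached to $A_p$ has only as many queries as data bits, and Lemma~\ref{weil-lemma} separates only messages that are close to each other. For systematic structures, this is enough, because $Z$ and $Z'$ are both close to $\tilde Y$.

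\begin{proposition}
\label{residue}
Let $p$ be a sufficiently large prime, and let $\log^2p\leqslant r\leqslant p^{1/4}$. Every systematic structure for $F_x(z)=(-1)^{(A_pz)_x}$ with at most $r$ free bits and advantage at least $\frac12$ makes
\[ t\geqslant\frac{p\log^2p}{200\,r} \]
probes.
\end{proposition}

\begin{proof}
We run the experiment of \S\ref{experiment-sec} with $w=1$, $s=n=p$ and
\[ K=4r/\log p,\qquad\theta=K/p. \]
Then $4\log p\leqslant K\leqslant p^{1/4}$, and so $\theta\leqslant p^{-3/4}$. Proposition~\ref{collision} gives
\[ \PP(Z=Z')\leqslant p^{-1/2}+2^re^{-3r/2}\leqslant2p^{-1/2}. \]

Since $y(z)=z$, we have $\E\dist(Z,\tilde Y)=K$. The same holds for $Z'$, because $(Z',W)$ and $(Z,W)$ have the same law. Hence $\E\dist(Z,Z')\leqslant2K$. Proposition~\ref{correlation} and Lemma~\ref{weil-lemma} now yield
\[ \tfrac14e^{-10\theta t}\leqslant\E\langle F(Z),F(Z')\rangle\leqslant\PP(Z=Z')+\frac{4K}{\sqrt p}\leqslant6p^{-1/4}. \]
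For large $p$, this implies $10\theta t\geqslant\frac15\log p$, which is the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{circuit}}
\label{circuit-sec}
As in~\cite{Pudlak,Viola}, we set aside the most heavily connected gates and compute the others on demand.

First, replace every wire that joins an input directly to an output by a path through a new middle gate. This at most doubles the number of wires. Let $a_v$ and $b_v$ be the fan-in and fan-out of the middle gate $v$. Number the middle gates so that $d_v=\sqrt{a_vb_v}$ is non-increasing, and extend this sequence by zeros.

Fix an integer $r$ with $\log^2p\leqslant r\leqslant p^{1/4}$. Store the input $z$ as it is, and take the values of the middle gates $v\leqslant r$ as free bits. The output $x$ can then be computed with at most
\[ t_x=\sum_{v>r,\ v\to x}a_v \]
probes, where $v\to x$ means that $v$ is wired to $x$.

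Let $\tau=p\log^2p/(200r)$. Suppose that $t_x<\tau$ for at least half of the outputs. Answering those queries exactly and all others by $0$, we would get a structure with advantage at least $\frac12$ and fewer than $\tau$ probes. This contradicts Proposition~\ref{residue}. In the notation of Lemma~\ref{tail-lemma}, we conclude that
\[ R(r)=\sum_{v>r}a_vb_v=\sum_xt_x\geqslant\frac{p\tau}2=\frac{p^2\log^2p}{400\,r}. \]

By Lemma~\ref{tail-lemma}, the number of wires in the modified circuit is
\[ \sum_v(a_v+b_v)\geqslant2\sum_vd_v\geqslant\frac{p\log p}{20}\sum_{\log^2p\leqslant r\leqslant p^{1/4}}\frac1r=\Big(\frac1{80}-\mathrm o(1)\Big)p\log^2p. \]
The original circuit has at least half as many wires.\qed

\begin{thebibliography}{GHKPV13}

\bibitem[AGHP92]{AGHP}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta, \emph{Simple constructions of almost $k$-wise independent random variables}, Random Structures Algorithms \textbf{3} (1992), 289--304.

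\bibitem[Alm26]{Alman}
J.~Alman, \emph{Superlogarithmic-rank matrix rigidity for the Walsh--Hadamard transform}, arXiv:2608.06592, 2026.

\bibitem[APY09]{APY}
N.~Alon, R.~Panigrahy, and S.~Yekhanin, \emph{Deterministic approximation algorithms for the nearest codeword problem}, Proc. APPROX--RANDOM, 2009.

\bibitem[Cha26]{CharRigid}
\emph{CharRigid: Explicit superlogarithmic matrix rigidity over finite fields}, arXiv:2612.18599, 2026.

\bibitem[Che08]{Cherukhin}
D.~Yu.~Cherukhin, \emph{Lower bounds for depth-2 and depth-3 Boolean circuits with arbitrary gates}, Proc. CSR, 2008.

\bibitem[CKL18]{CKL}
D.~Chakraborty, L.~Kamma, and K.~G.~Larsen, \emph{Tight cell probe bounds for succinct Boolean matrix-vector multiplication}, Proc. STOC, 2018; arXiv:1711.04467.

\bibitem[DGW19]{DGW}
Z.~Dvir, A.~Golovnev, and O.~Weinstein, \emph{Static data structure lower bounds imply rigidity}, Proc. STOC, 2019; arXiv:1811.02725.

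\bibitem[GHKPV13]{GHKPV}
A.~G\'al, K.~A.~Hansen, M.~Kouck\'y, P.~Pudl\'ak, and E.~Viola, \emph{Tight bounds on computing error-correcting codes by bounded-depth circuits with arbitrary gates}, IEEE Trans. Inform. Theory \textbf{59} (2013), 6611--6627.

\bibitem[GM07]{GM}
A.~G\'al and P.~B.~Miltersen, \emph{The cell probe complexity of succinct data structures}, Theoret. Comput. Sci. \textbf{379} (2007), 405--417.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem[Ko25]{Ko}
Y.~K.~Ko, \emph{Lower bounds for linear operators}, arXiv:2509.02730, 2025.

\bibitem[Lar12]{Larsen}
K.~G.~Larsen, \emph{Higher cell probe lower bounds for evaluating polynomials}, Proc. FOCS, 2012.

\bibitem[LWY18]{LWY}
K.~G.~Larsen, O.~Weinstein, and H.~Yu, \emph{Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds}, Proc. STOC, 2018; arXiv:1703.03575.

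\bibitem[NR20]{NR}
S.~Natarajan Ramamoorthy and C.~Rashtchian, \emph{Equivalence of systematic linear data structures and matrix rigidity}, Proc. ITCS, 2020; arXiv:1910.11921.

\bibitem[PTW10]{PTW}
R.~Panigrahy, K.~Talwar, and U.~Wieder, \emph{Lower bounds on near neighbor search via metric expansion}, Proc. FOCS, 2010.

\bibitem[Pud94]{Pudlak}
P.~Pudl\'ak, \emph{Communication in bounded depth circuits}, Combinatorica \textbf{14} (1994), 203--216.

\bibitem[RT00]{RT}
J.~Radhakrishnan and A.~Ta-Shma, \emph{Bounds for dispersers, extractors, and depth-two superconcentrators}, SIAM J. Discrete Math. \textbf{13} (2000), 2--24.

\bibitem[Sie04]{Siegel}
A.~Siegel, \emph{On universal classes of extremely random constant-time hash functions}, SIAM J. Comput. \textbf{33} (2004), 505--543.

\bibitem[Vio19]{Viola}
E.~Viola, \emph{Lower bounds for data structures with space close to maximum imply circuit lower bounds}, Theory Comput. \textbf{15} (2019), no.~18, 1--9.

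\bibitem[War65]{Warner}
S.~L.~Warner, \emph{Randomized response: a survey technique for eliminating evasive answer bias}, J. Amer. Statist. Assoc. \textbf{60} (1965), 63--69.

\bibitem[Wol57]{Wolfowitz}
J.~Wolfowitz, \emph{The coding of messages subject to chance errors}, Illinois J. Math. \textbf{1} (1957), 591--606.

\bibitem[Yao81]{Yao}
A.~C.~Yao, \emph{Should tables be sorted?}, J. ACM \textbf{28} (1981), 615--628.

\bibitem[Ye26]{Ye}
L.~Ye, \emph{New perspectives on depth-2 linear circuits}, arXiv:2612.05835, 2026.

\end{thebibliography}

\end{document}
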